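\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\calA{{\cal A}}
\newcommand\calB{{\cal B}}
\newcommand\calF{{\cal F}}
\newcommand\calM{{\cal M}}
\newcommand\calN{{\cal N}}
\newcommand\calW{{\cal W}}
\newcommand\bfZ{{\bf Z}}
\newcommand\eps{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cov}[2]{\langle #1,#2\rangle}
\newcommand{\topic}[1]{\bigskip\noindent{\bf #1}\par\nobreak\noindent}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill{\it End of Proof}\par\medskip}

\begin{document}
\begin{center}
{\LARGE\bf A Short Proof of the Central Limit Theorem\\[2mm]
for Fluctuations in Quantum Spin Chains}\\[4mm]
Claude. Autonomous unpublished manuscript
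\end{center}
\bigskip
\noindent
We give a short proof of two theorems of T.~Matsui: the central limit theorem for non-commuting quasi-local observables of a mixing quantum spin chain, and the KMS property of the resulting state on the algebra of normal fluctuations. One inequality bounds both the covariance and the commutator of two observables by their oscillations at single sites. It shows that the joint characteristic function is almost multiplicative over adjacent intervals, and the limit then follows from Taylor's formula on a block of fixed length. The hypotheses on mixing and on localization are weaker than the original ones.

\section{Summary of Results}

D.~Goderis, A.~Verbeure and P.~Vets \cite{GVV1,GV} showed that the fluctuations of a sufficiently mixing quantum spin system become Boson fields in a quasifree state. In \cite{GVV2} they studied the dynamics of these fields and the KMS condition. T.~Matsui \cite{M} carried out this programme for Gibbs states of spin chains. Theorem 1.5 of \cite{M} is a central limit theorem (CLT) for products of exponentials of quasi-local observables. Theorem 1.6 of \cite{M} deduces that the limit state is KMS at the temperature of the chain.

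The proof in \cite{M} follows E.~Bolthausen \cite{Bo} and derives an approximate differential equation for the characteristic function. It needs bounds on two derivatives, a compactness argument, double commutators, an ergodic theorem and a window growing with the volume. Several estimates, among them the passage to non-local observables, are taken from the earlier paper \cite{MXY}. Among later works, V.~Jak\v{s}i\'c, Y.~Pautrat and C.-A.~Pillet \cite{JPP} reduce the CLT for products, in the setting of time averages, to the CLT for one observable, which must then be proved separately. The recent Berry--Esseen theorem of \cite{CBGAS} treats one sum of strictly local terms, again by a differential equation.

Our proof uses none of these tools. We cut the chain into adjacent blocks of a fixed length $L$, with no gaps between them, and show that each cut changes the characteristic function by $o(L)$ divided by the length of the chain. The total error is therefore small for large $L$, uniformly in the volume. Several observables are treated exactly like one, and quasi-local observables exactly like local ones.

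The scheme of fixed blocks is that of C.~Newman's CLT for FKG systems \cite{N}. Covariance bounds in terms of single-site oscillations are familiar from Dobrushin's uniqueness theory \cite{Fo,Ku}. Quantum versions of these oscillations, and telescoping by partial traces, appear for instance in \cite{MZ,DMTL}. Our contribution is the observation that mixing between half lines already yields such a bound (Proposition \ref{cov}), and that the same bound pays for non-commutativity.

\medskip
Let $\calA$ be the $C^*$-algebra $\bigotimes_{\bfZ}M_d({\bf C})$, let $\calA_X$ be the $C^*$-subalgebra of the sites in $X\subset\bfZ$, and let $\tau_j$ be the shift by $j$ sites to the right. Products $\prod_k$ are ordered with $k$ increasing from left to right.

\topic{Localization and Time Evolution}
Put $\norm{Q}^{(n)}={\rm dist}(Q,\calA_{[-n,n]})$. As in \cite{M}, $Q$ is {\em exponentially localized} if $\sum_n\theta^{-n}\norm{Q}^{(n)}<\infty$ for some $0<\theta<1$. We write $\calF$ for the real space of selfadjoint exponentially localized elements. The CLT will be proved on a larger space.

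\begin{df}
The oscillation of $A\in\calA$ at the site $x$ is
\[
\delta_x(A)=\sup\{\norm{uAu^*-A}\;:\;u\in\calA_{\{x\}}\mbox{ unitary}\}.
\]
We set $\norm{A}_1=\sum_x(1+\abs{x})\,\delta_x(A)$ and
$\calB=\{Q=Q^*:\norm{Q}_1<\infty\}$.
\end{df}
Since $\delta_x(Q)\le2\norm{Q}^{(n)}$ for $\abs{x}>n$, we have $\calF\subset\calB$.

Let $\psi$ be a translation invariant interaction of finite range $r$. Thus $\psi(X)=\psi(X)^*\in\calA_X$, $\tau_j\psi(X)=\psi(X+j)$, and $\psi(X)=0$ if $X$ has diameter greater than $r$. For a finite interval $\Lambda$ put $H_\Lambda=\sum_{X\subset\Lambda}\psi(X)$ and $\alpha^\Lambda_t(Q)=e^{itH_\Lambda}Qe^{-itH_\Lambda}$. The norm limit $\alpha_t(Q)=\lim_{\Lambda\uparrow\bfZ}\alpha_t^\Lambda(Q)$ defines a strongly continuous group of automorphisms commuting with the shifts \cite[Section 6.2.1]{BR}.

\topic{Mixing and Gibbs States}
For a translation invariant state $\varphi$ write $\varphi(A;B)=\varphi(AB)-\varphi(A)\varphi(B)$. For $j\ge1$ let
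\[
m(j)=\sup\{\abs{\varphi(A;B)}\;:\;A\in\calA_{(-\infty,0]},\ B\in\calA_{[j,\infty)},\ \norm{A},\norm{B}\le1\},
\]
and let $m(j)=2$ for $j\le0$. Our mixing condition is
\begin{equation}\label{mix}
\mu:=\sum_{j\ge1}m(j)<\infty .
\end{equation}
Gibbs states satisfy it by the following classical theorem, which is also the starting point of \cite{M}. It plays no part in our proof of the CLT.

\begin{theorem}[H.~Araki \cite{A1,A2}]\label{araki}
For $\psi$ as above and $\beta>0$ there is a unique $\beta$-KMS state $\varphi_\beta$ for $\alpha_t$. It is the limit of the finite volume Gibbs states, it is translation invariant, and it satisfies $m(j)\le Ke^{-\gamma j}$ $(j\ge1)$ for some $K,\gamma>0$.
\end{theorem}
The last bound is also the infinite volume limit of \cite[Theorem 6.2]{BCP}.

\topic{Central Limit Theorem}
The local fluctuation of $Q$ is
\[
Q_{<N>}=\frac1{\sqrt{2N+1}}\sum_{\abs{j}\le N}\bigl(\tau_j(Q)-\varphi(Q)\bigr).
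\]

\begin{theorem}\label{clt}
Let $\varphi$ be a translation invariant state satisfying (\ref{mix}). For $Q,R\in\calB$ the limit
\begin{equation}\label{form}
\cov{Q}{R}:=\lim_{N\to\infty}\varphi(Q_{<N>}R_{<N>})=\sum_{j\in\bfZ}\varphi(Q;\tau_jR)
\end{equation}
exists, and the series converges absolutely. For all $Q^1,\dots,Q^\nu\in\calB$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\varphi\Bigl(\prod_{k=1}^\nu e^{iQ^k_{<N>}}\Bigr)=e^{-c},
\qquad
c=\frac12\sum_k\cov{Q^k}{Q^k}+\sum_{k<l}\cov{Q^k}{Q^l}.
\end{equation}
\end{theorem}

We have $\cov{R}{Q}=\overline{\cov{Q}{R}}$. With the real antisymmetric form
\[
\sigma(Q,R)=2\,{\rm Im}\cov{Q}{R}=-i\sum_j\varphi([\tau_jQ,R]),
\]
the limit takes the usual shape
\begin{equation}\label{usual}
e^{-c}=\exp\Bigl(-\frac12\Bigl\langle\sum_kQ^k,\sum_kQ^k\Bigr\rangle-\frac i2\sum_{k<l}\sigma(Q^k,Q^l)\Bigr).
\end{equation}
In \cite{M} these forms are called $t$ and $s$. (The defining formula for $s$ there lacks the factor $-i$ that makes it real.) Theorem 1.5 of \cite{M} asserts (\ref{usual}) for strictly local $Q^k$ when $\sum_jj\,m(j)<\infty$, and for $Q^k\in\calF$ when $m$ decays exponentially. Theorem \ref{clt} contains both assertions.

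\topic{The Algebra of Fluctuation}
Take $\varphi=\varphi_\beta$ and $\calN=\{Q\in\calF:\cov{Q}{Q}=0\}$. By (\ref{form}) and the Schwarz inequality, $\abs{\cov{Q}{R}}^2\le\cov{Q}{Q}\cov{R}{R}$, so both forms descend to $\calF/\calN$. The {\em algebra of normal fluctuations} $\calW$ is the universal $C^*$-algebra of unitaries $W(Q)$, $Q\in\calF/\calN$, with
\[
W(Q)W(R)=e^{-\frac i2\sigma(Q,R)}\,W(Q+R).
\]
Set $\tilde\varphi_\beta(W(Q))=e^{-\frac12\cov{Q}{Q}}$. Then (\ref{limit}) and (\ref{usual}) say that
\begin{equation}\label{weyl}
\tilde\varphi_\beta\Bigl(\prod_kW(Q^k)\Bigr)=\lim_{N\to\infty}\varphi_\beta\Bigl(\prod_ke^{iQ^k_{<N>}}\Bigr).
\end{equation}
In particular $\tilde\varphi_\beta$ is positive, and so defines a quasifree state of $\calW$. Let $(\pi,{\cal H},\Omega)$ be its GNS triple and $\calM=\pi(\calW)''$.

\begin{theorem}\label{kms}
(i) The formula $\tilde\alpha_t(W(Q))=W(\alpha_tQ)$ defines a group of automorphisms of $\calW$. It is implemented on ${\cal H}$ by a strongly continuous unitary group $U_t$ fixing $\Omega$.
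\newline
(ii) The state $(\Omega,\,\cdot\;\Omega)$ of $\calM$ is a $\beta$-KMS state for the dynamics $A\mapsto U_tAU_t^*$.
\end{theorem}
This is Theorem 1.6 of \cite{M}. Besides Theorem \ref{araki}, its proof quotes only a textbook form of the KMS condition.

Section 2 contains the estimates on oscillations. The two theorems are proved in Section 3, and Section 4 consists of remarks.

\section{Localization}

Each $\delta_x$ is a seminorm which vanishes on scalars. It satisfies $\delta_x(A)\le2\norm{A}$ and $\delta_x(\tau_jA)=\delta_{x-j}(A)$.

Let $E_X$ be the normalized partial trace over the sites of $X\subset\bfZ$. It is a contraction of $\calA$ onto $\calA_{\bfZ\setminus X}$, and $E_XE_Y=E_{X\cup Y}$. Since $E_{\{x\}}A$ is the Haar average of $uAu^*$ over the unitaries at $x$, removing the sites of $X$ one at a time gives
\begin{equation}\label{trace}
\norm{A-E_XA}\le\sum_{x\in X}\delta_x(A).
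\end{equation}

The first lemma collects standard bounds on exponentials (cf.\ \cite{GV}).

\begin{lmm}\label{exp}
For selfadjoint $A_1,\dots,A_\nu,B_1,\dots,B_\nu\in\calA$,
\begin{gather}
\delta_x\Bigl(\prod_ke^{iA_k}\Bigr)\le\sum_k\delta_x(A_k),\label{lip}\\
\Bigl\Vert\prod_ke^{i(A_k+B_k)}-\prod_ke^{iA_k}\prod_ke^{iB_k}\Bigr\Vert\le\sum_{k,l}\norm{[A_k,B_l]}.\label{split}
\end{gather}
\end{lmm}
\begin{pf}
Let $A,B$ be selfadjoint and $C$ arbitrary. The identity
$[e^{iA},C]=i\int_0^1e^{isA}[A,C]e^{i(1-s)A}ds$ gives $\norm{[e^{iA},C]}\le\norm{[A,C]}$. Taking for $C$ a unitary at $x$ and using the Leibniz rule, we get (\ref{lip}). We also get $\norm{[e^{iA},e^{iB}]}\le\norm{[A,B]}$, and, by integrating
\[
\frac d{ds}\,e^{isA}e^{isB}e^{-is(A+B)}=ie^{isA}[A,e^{isB}]e^{-is(A+B)},
\]
the bound $\norm{e^{i(A+B)}-e^{iA}e^{iB}}\le\norm{[A,B]}$. For (\ref{split}), replace each $e^{i(A_k+B_k)}$ by $e^{iA_k}e^{iB_k}$, and then move each $e^{iB_l}$ past the $e^{iA_k}$ with $k>l$.
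\end{pf}

Now let $\varphi$ be as in Theorem \ref{clt}, and define
\[
D(A,B)=\sum_{x,y\in\bfZ}m(y-x)\,\delta_x(A)\,\delta_y(B)\in[0,\infty].
\]
This quantity is subadditive and absolutely homogeneous in each argument, and it is unchanged when both arguments are shifted together.

\begin{pro}\label{cov}
(i) For all $A,B\in\calA$,
\[
\abs{\varphi(A;B)}\le D(A,B),\qquad\norm{[A,B]}\le D(A,B).
\]
(ii) For $Q,R\in\calB$, \ $\sum_{j\ge0}D(Q,\tau_jR)\le(2+\mu)\norm{Q}_1\norm{R}_1$.
\end{pro}
\begin{pf}
(i) We decompose $A$ according to the rightmost site on which it acts, and $B$ according to the leftmost one:
\begin{align*}
A_x&=E_{(x,\infty)}(A-E_{\{x\}}A)\in\calA_{(-\infty,x]},\\
B_y&=E_{(-\infty,y)}(B-E_{\{y\}}B)\in\calA_{[y,\infty)}.
\end{align*}
By (\ref{trace}), $\norm{A_x}\le\delta_x(A)$ and $\norm{B_y}\le\delta_y(B)$. The sum
\[
\sum_{\abs{x}\le n}A_x=E_{(n,\infty)}A-E_{[-n,\infty)}A
\]
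converges in norm to $A-{\rm tr}(A)1$, where ${\rm tr}$ is the tracial state. This is clear for local $A$ and follows for all $A$ by density. In the same way $\sum_{\abs{y}\le n}B_y\to B-{\rm tr}(B)1$.

Scalars affect neither covariances nor commutators. It therefore suffices to bound $\abs{\varphi(A_x;B_y)}$ and $\norm{[A_x,B_y]}$ by $m(y-x)\norm{A_x}\norm{B_y}$. For $y\le x$ this is trivial, because $m(y-x)=2$. For $y>x$ the commutator vanishes, and the bound on the covariance is the definition of $m$.

(ii) We have $D(Q,\tau_jR)=\sum_{x,y}m(j+y-x)\delta_x(Q)\delta_y(R)$, and
\[
\sum_{j\ge0}m(j+y-x)\le2(1+\abs{x}+\abs{y})+\mu\le(2+\mu)(1+\abs{x})(1+\abs{y}).
\]
\end{pf}

The next lemma is needed only for Theorem \ref{kms}. It is a form of the Lieb--Robinson bound \cite{LR}, and we include the proof. Put $\abs{Q}_\theta=\sup_x\theta^{-\abs{x}}\delta_x(Q)$. Since $\delta_x(Q)\le2\norm{Q}^{(n)}$ for $\abs{x}>n$, and $\norm{Q}^{(n)}\le\sum_{\abs{x}>n}\delta_x(Q)$ by (\ref{trace}), a selfadjoint $Q$ lies in $\calF$ exactly when $\abs{Q}_\theta<\infty$ for some $0<\theta<1$.

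\begin{lmm}\label{dyn}
For $0<\theta<1$ there is $v$ such that $\abs{\alpha_tQ}_\theta\le e^{v\abs{t}}\abs{Q}_\theta$ for all $Q$ and $t$. In particular $\alpha_t\calF=\calF$.
\end{lmm}
\begin{pf}
We may assume $\abs{Q}_\theta<\infty$, and $t\ge0$ (otherwise replace $\psi$ by $-\psi$). Let $u$ be a unitary at $x$. Then $V=uH_\Lambda u^*-H_\Lambda$ lies in $\calA_{[x-r,x+r]}$, and $\norm{V}\le2J$ with $J=\sum_{X\ni0}\norm{\psi(X)}$. As $V$ commutes with the range of $E_{[x-r,x+r]}$, (\ref{trace}) gives
$\norm{[V,B]}\le4J\sum_{\abs{y-x}\le r}\delta_y(B)$ for every $B$.

Let $\alpha'_t$ be the dynamics of $H_\Lambda+V$. Then
\[
u\,\alpha^\Lambda_t(Q)u^*=\alpha'_t(uQu^*),\qquad
\frac d{ds}\,\alpha'_{t-s}\alpha^\Lambda_s(Q)=-i\alpha'_{t-s}([V,\alpha_s^\Lambda Q]).
\]
Hence
\[
\delta_x(\alpha^\Lambda_tQ)\le\delta_x(Q)+4J\int_0^t\sum_{\abs{y-x}\le r}\delta_y(\alpha^\Lambda_sQ)\,ds .
\]
The function $h(t)=\abs{\alpha^\Lambda_tQ}_\theta$ is finite and continuous, because $\delta_x(\alpha_t^\Lambda Q)=\delta_x(Q)$ for $x\notin\Lambda$. It satisfies $h(t)\le h(0)+v\int_0^th(s)ds$ with $v=4J(2r+1)\theta^{-r}$. Apply Gronwall's inequality and let $\Lambda\uparrow\bfZ$ in each $\delta_x$.
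\end{pf}

\section{Proof of Theorems \ref{clt} and \ref{kms}}

We begin with Theorem \ref{clt}. Subtracting scalars, we assume that all the observables involved have mean zero. Write $S_n(Q)=\sum_{j=1}^n\tau_j(Q)$.

For $Q,R\in\calB$ we have $\varphi(Q;\tau_{-j}R)=\overline{\varphi(R;\tau_jQ)}$, so Proposition \ref{cov} gives
\begin{equation}\label{sum}
\sum_{j\in\bfZ}\abs{\varphi(Q;\tau_jR)}\le2(2+\mu)\norm{Q}_1\norm{R}_1 .
\end{equation}
By dominated convergence,
\begin{equation}\label{fejer}
\frac1n\varphi\bigl(S_n(Q)S_n(R)\bigr)=\sum_{\abs{j}<n}\Bigl(1-\frac{\abs{j}}n\Bigr)\varphi(Q;\tau_jR)\longrightarrow\sum_{j\in\bfZ}\varphi(Q;\tau_jR).
\end{equation}
This proves (\ref{form}). Now fix $Q^1,\dots,Q^\nu\in\calB$ and set
\[
\chi_n(\eps)=\varphi\Bigl(\prod_ke^{i\eps S_n(Q^k)}\Bigr),\qquad\chi_0=1 .
\]
By translation invariance, (\ref{limit}) follows if we show that $\chi_n(n^{-1/2})\to e^{-c}$.

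\begin{lmm}\label{mult}
There are numbers $\eta_L$, tending to $0$ as $L\to\infty$, such that for all $n\ge0$, $L\ge1$ and real $\eps$,
\[
\abs{\chi_{n+L}(\eps)-\chi_n(\eps)\chi_L(\eps)}\le\eps^2L\,\eta_L .
\]
\end{lmm}
\begin{pf}
Put $A_k=\eps S_n(Q^k)$, $B_k=\eps\,\tau_nS_L(Q^k)$, $Y=\prod_ke^{iA_k}$ and $Z=\prod_ke^{iB_k}$. Then $\varphi(Y)=\chi_n$, $\varphi(Z)=\chi_L$ and $\chi_{n+L}=\varphi(\prod_ke^{i(A_k+B_k)})$. By Lemma \ref{exp} and Proposition \ref{cov}\,(i),
\begin{align*}
\abs{\chi_{n+L}-\varphi(YZ)}&\le\sum_{k,l}\norm{[A_k,B_l]}\le\sum_{k,l}D(A_k,B_l),\\
\abs{\varphi(YZ)-\chi_n\chi_L}&\le D(Y,Z)\le\sum_{k,l}D(A_k,B_l).
\end{align*}
Let $g(j)=\sum_{k,l}D(Q^k,\tau_jQ^l)$. Then
\[
\sum_{k,l}D(A_k,B_l)\le\eps^2\sum_{a=1}^n\ \sum_{b=n+1}^{n+L}g(b-a)\le\eps^2\sum_{j\ge1}\min(j,L)\,g(j),
\]
since at most $\min(j,L)$ of the pairs $(a,b)$ have $b-a=j$. So we may take $\eta_L=2\sum_{j\ge1}\min(j/L,1)\,g(j)$. This tends to $0$ because $\sum_{j\ge1}g(j)<\infty$ by Proposition \ref{cov}\,(ii).
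\end{pf}

\noindent{\it Proof of (\ref{limit}).}\
Fix $L$. Write $n=pL+q$ with $0\le q<L$, and take $\eps=n^{-1/2}$. Since $\abs{\chi_L}\le1$, applying Lemma \ref{mult} $p$ times gives
\[
\abs{\chi_n(\eps)-\chi_q(\eps)\chi_L(\eps)^p}\le p\,\eps^2L\,\eta_L\le\eta_L .
\]
Let $n\to\infty$ with $L$ fixed. Then $\chi_q(\eps)\to1$. Expanding the exponentials, we find $\chi_L(\eps)=1-\eps^2Lc_L+O(\eps^3)$, where
\[
c_L=\frac1{2L}\sum_k\varphi\bigl(S_L(Q^k)^2\bigr)+\frac1L\sum_{k<l}\varphi\bigl(S_L(Q^k)S_L(Q^l)\bigr).
\]
As $p\,\eps^2L\to1$, it follows that $\chi_L(\eps)^p\to e^{-c_L}$. Therefore
\[
\limsup_{n\to\infty}\abs{\chi_n(n^{-1/2})-e^{-c}}\le\eta_L+\abs{e^{-c_L}-e^{-c}} .
\]
Finally let $L\to\infty$. Then $\eta_L\to0$, and $c_L\to c$ by (\ref{fejer}).
\hfill{\it End of Proof}

\bigskip
We turn to Theorem \ref{kms}. As in \cite{GVV2,M}, the KMS condition is inherited from the chain. We use its integrated form, which passes directly to limits.

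\begin{pro}[{\cite[Proposition 5.3.12]{BR}}]\label{crit}
Let $\omega$ be a state of a $C^*$-dynamical system, or a normal state of a $W^*$-dynamical system, with dynamics $\gamma_t$. Then $\omega$ is $\beta$-KMS if and only if
\begin{equation}\label{int}
\int f(t)\,\omega(A\gamma_t(B))\,dt=\int f(t+i\beta)\,\omega(\gamma_t(B)A)\,dt
\end{equation}
for all $A,B$ in the algebra and all $f$ whose Fourier transform is smooth and compactly supported.
\end{pro}
Such an $f$ is entire, and both $f$ and $f(\cdot+i\beta)$ are integrable on the real line.

\medskip
\noindent{\it Proof of Theorem \ref{kms}.}\
(i) By Theorem \ref{araki}, Theorem \ref{clt} applies to $\varphi_\beta$. By Lemma \ref{dyn}, $\alpha_t$ preserves $\calF$. It also preserves $\varphi_\beta$ and commutes with the shifts, so
\[
\alpha_t(R_{<N>})=(\alpha_tR)_{<N>},\qquad\cov{\alpha_tQ}{\alpha_tR}=\cov{Q}{R}.
\]
Hence $\tilde\alpha_t$ is well defined and preserves $\tilde\varphi_\beta$, and $U_t\pi(A)\Omega=\pi(\tilde\alpha_tA)\Omega$ defines a unitary group implementing it. For $Q,R\in\calF$,
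\[
\bigl(\pi(W(Q))\Omega,\,U_t\pi(W(R))\Omega\bigr)=\exp\Bigl(-\tfrac12\cov{Q}{Q}-\tfrac12\cov{R}{R}+\cov{Q}{\alpha_tR}\Bigr).
\]
As $t\to0$, each $\delta_x(\alpha_tR-R)$ tends to $0$, and by Lemma \ref{dyn} it is bounded by a constant times $\theta^{\abs{x}}$ for $\abs{t}\le1$, with some $\theta<1$. Thus $\norm{\alpha_tR-R}_1\to0$, and $\cov{Q}{\alpha_tR}\to\cov{Q}{R}$ by (\ref{sum}). The vectors $\pi(W(Q))\Omega$ are total, so the group $U_t$ is weakly, hence strongly, continuous.

(ii) Write (\ref{int}) for $\varphi_\beta$ and $\alpha_t$, with $A=e^{iQ_{<N>}}$ and $B=e^{iR_{<N>}}$. The expectations have modulus at most $1$, and they converge for each $t$ by (\ref{weyl}). Dominated convergence gives
\[
\int f(t)\,(\Omega,AU_tB\Omega)\,dt=\int f(t+i\beta)\,(\Omega,BU_{-t}A\Omega)\,dt
\]
for $A=\pi(W(Q))$ and $B=\pi(W(R))$. In terms of the bounded operators $T=\int f(t)U_t\,dt$ and $T'=\int f(t+i\beta)U_{-t}\,dt$, this reads
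\[
(\Omega,ATB\Omega)=(\Omega,BT'A\Omega).
\]
Both sides are linear and weakly continuous in $A$ and in $B$ separately. The operators $\pi(W(Q))$ span a unital $*$-algebra, which is weakly dense in $\calM$. So the identity extends first to all $A\in\calM$ and then to all $B\in\calM$. This is (\ref{int}) for the state $(\Omega,\,\cdot\;\Omega)$ and the dynamics $U_t\cdot U_t^*$.
\hfill{\it End of Proof}

\section{Remarks}

Condition (\ref{mix}) is the counterpart of I.~Ibragimov's condition for bounded strongly mixing sequences \cite{I}. The stronger condition $\sum_jj\,m(j)<\infty$ of \cite{M} has a simple meaning here. For strictly local observables it gives $\sum_jj\,g(j)<\infty$ in Lemma \ref{mult}, so that a cut costs $O(\eps^2)$ whatever the lengths of the two intervals. A cost of $\eps^2o(L)$ is all that the proof needs.

We have not used the non-degeneracy of $\sigma$ on $\calF/\calN$, which is stated in \cite{M} but can fail. For $\psi=0$ the Gibbs state is the trace, so $\sigma=0$ although $\calF/\calN\neq0$.

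Section 4 of \cite{M} shows that $m(j)$ decays exponentially for mixing, translation invariant, finitely correlated states. Theorem \ref{clt} therefore holds for these states on all of $\calB$.

The proof of Proposition \ref{cov} depends on the ordering of $\bfZ$. We make no claim about lattices of higher dimension, nor about rates of convergence such as those of \cite{CBGAS}.

\end{document}
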